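\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\operatorname{Mod}}
\newcommand{\scl}{\operatorname{scl}}
\newcommand{\bdry}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bD}{\mathbf D}
\newcommand{\bY}{\mathbf Y}

\begin{document}

\title{Stable commutator length in handlebody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which elements of the genus-$g$ handlebody group, $g\geq2$,
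have positive stable commutator length, solving a problem of Andrew, Hensel,
Hughes and Wade. The stable commutator length of an element vanishes exactly
when its Nielsen--Thurston components cancel up to conjugacy in the handlebody
group and a secondary invariant, which records the position of the feet of a
1--handle, is zero. The second condition is automatic for $g\leq3$. For every
$g\geq4$, there is an annulus twist which satisfies the first condition and
has positive stable commutator length.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a handlebody of genus $g\geq2$, and let $S=\bdry V$. The
\emph{handlebody group} $H=\M(V)$ is the group of isotopy classes of
orientation-preserving homeomorphisms of $V$. Restriction to the boundary
embeds it in $\M(S)$. A \emph{meridian} is an essential simple closed curve
in $S$ that bounds a disk in $V$, and $t_c$ is the right-handed Dehn twist
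about $c$. The \emph{stable commutator length} of $f\in H$ is
$\scl(f)=\lim\operatorname{cl}(f^n)/n$, where $\operatorname{cl}$ is
commutator length in $H$ and $n$ runs over the exponents with $f^n\in[H,H]$.
It is finite, since $H$ has finite abelianization \cite{Wajnryb,IshidaSato}.
By Bavard duality \cite{Bavard}, it is positive if and only if some homogeneous
quasimorphism on $H$ is nonzero on $f$.

A suitable power $f^N$ of a mapping class is a product of commuting
\emph{components}. Each component is a power of a Dehn twist, or is
pseudo-Anosov on a connected subsurface and the identity elsewhere. The
annulus or subsurface is its \emph{support}. We normalize pseudo-Anosov
components to have zero fractional Dehn twist coefficient at every boundary
curve, which makes the decomposition unique. Let $\cA$ be the rational vector
space generated by all components, subject to $\psi^n=n\psi$, and let
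$v(f)\in\cA$ be $1/N$ times the sum of the components of $f^N$. The group
$H$ acts on $\cA$ by conjugation. We call a vector \emph{balanced} if it
vanishes in the coinvariants $\cA_H$, and we call $f$ balanced if $v(f)$ is.

Bestvina, Bromberg and Fujiwara \cite{BBFscl} proved that an element $f$ of a
finite index subgroup $G\leq\M(S)$ has zero stable commutator length in $G$
if and only if $v(f)$ vanishes in $\cA_G$. In their terminology, no chiral
class of components is essential. Andrew, Hensel, Hughes and Wade ask for a
description of the elements with nonzero stable commutator length in the
handlebody group \cite[Problem~12]{AHHW}. The difficulty is that a component
of an element of $H$ need not have any power in $H$.

We show that this produces exactly one further obstruction. Suppose that the
support of a component misses a unique nonseparating disk. Then $V$ is a
handlebody of genus $g-1$ with a 1--handle attached, and the component lies in
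the complement of the two feet of the handle. In Section~\ref{sec:omega} we
define, for balanced $f$, an invariant $\omega(f)$ which records the position
of these feet.

\begin{theorem}\label{thm:main}
For $g\geq2$ and $f\in H$, the following are equivalent.
\begin{enumerate}
\item $\scl(f)=0$.
\item $f$ is balanced and $\omega(f)=0$.
\item $v(f)$ is a rational linear combination of vectors
$v(hkh^{-1})-v(k)$ with $h,k\in H$.
\end{enumerate}
\end{theorem}

For pseudo-Anosov $f$, Theorem~\ref{thm:main} says that $\scl(f)>0$ unless a
nontrivial power of $f$ is conjugate in $H$ to its inverse. This case follows
from \cite{BF,CF}. Positivity for meridian twists follows from the results of
Endo--Kotschick and Korkmaz in $\M(S)$ \cite{EK,Korkmaz}.

In low genus, the secondary invariant disappears.

\begin{corollary}\label{cor:low}
For $g=2,3$, an element $f\in H$ has $\scl(f)=0$ if and only if it is balanced.
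\end{corollary}

In all other genera, the criterion of \cite{BBFscl} fails for $H$, already for
a product of two Dehn twists.

\begin{corollary}\label{cor:example}
For every $g\geq4$, there are disjoint curves $a,b\subset S$ and an element
$h\in H$ such that $h(a)=b$, $t_at_b^{-1}\in H$, and $\scl(t_at_b^{-1})>0$.
\end{corollary}

Every power of this element is a single commutator $[t_a^n,h]$ in $\M(S)$.

Our proofs combine the theorems of Johannson and McCullough on homeomorphisms
of 3--manifolds \cite{Johannson,McCullough}, used in the spirit of Oertel
\cite{Oertel}, two estimates of Masur--Schleimer \cite{MS}, and the projection
axioms of \cite{BBF,BBFS}. The quasimorphisms which detect unbalanced elements
are those of \cite{BBFscl}, in a different form. Those which detect $\omega$
are built on the disk graph of a handlebody with a marked point, whose geometry
was studied by Hamenst\"adt \cite{Hamenstadt}. We transfer them to $H$ by a
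Behrstock inequality for waves. Disk surgery and waves were used earlier to
define projections in \cite{HH,Hensel}.

\section{Atoms}\label{sec:atoms}

We also use the word component for a nonzero rational multiple of a component
in $\cA$. A component is \emph{incompressible} if its support is
$\pi_1$--injective in $V$. Any other component is a power of a meridian twist,
or is pseudo-Anosov on a subsurface containing a meridian. We reserve the term
\emph{compressible} for the latter.

A \emph{product} in $V$ is a submanifold $F\times I$ meeting $S$ in
$F\times\bdry I$, where $F$ is connected, orientable and carries a
pseudo-Anosov map, and the \emph{lids} $F_i=F\times\{i\}$ are
$\pi_1$--injective in $V$. A normalized pseudo-Anosov map $\varphi$ of $F$
extends over the product, and then by the identity over $V$. We write
$\varphi_0\varphi_1$ for this element of $H$. An \emph{atom} is an element of
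$H$ of one of the following types:
\begin{enumerate}
\item[(I)] a power of a meridian twist, or an incompressible component lying in $H$;
\item[(II)] a nonzero power of $t_at_b^{-1}$, where $a\neq b$ are disjoint and
cobound an incompressible annulus in $V$;
\item[(III)] $\varphi_0\varphi_1$, for a product.
\end{enumerate}
Two components $\psi,\psi'$ are \emph{partners} if $\psi-\psi'$ is a rational
multiple of the vector of an atom of type (II) or (III). A \emph{family} is a
class of the equivalence relation generated by partnership.

\begin{lemma}\label{lem:atoms}
If $f\in H$ has no compressible component, then a power of $f$ is a product
of commuting atoms.
\end{lemma}

\begin{proof}
After taking a power and removing meridian twists, $f$ is a product of
incompressible components. Let $P$ be the disjoint union of their supports,
and suppose $F_0\subset P$ supports a pseudo-Anosov component. Cut $V$ along a
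maximal system of disjoint, nonparallel essential disks missing $P$, and let
$M$ be the piece containing $F_0$. Then $f$ induces a homeomorphism of $M$
which is the identity on $\bdry M\setminus P$.

The components of $P\cap\bdry M$ and of its complement are incompressible in
$M$, and form a complete boundary pattern in the sense of \cite{Johannson}.
To see that the pattern is useful, it remains to exclude a disk whose boundary
meets $P$ in a single essential arc $\alpha$. Such a disk and its image under
$f$ would show that $f(\alpha)$ is homotopic to $\alpha$ relative to its
endpoints in $M$, hence in $P$. This is impossible.

By Johannson's theorem \cite[Corollary~27.6]{Johannson} and the enclosing
property, a power of $f$ is isotopic, respecting the pattern, to a map which
is supported in the characteristic submanifold and preserves its components.
These components are $I$--bundles and Seifert pieces. As $f$ is pseudo-Anosov
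on $F_0$, the surface $F_0$ is, up to isotopy, a horizontal boundary component
of one of the $I$--bundles. The action of $f$ on the fundamental group of this
bundle is induced by a pseudo-Anosov map $\varphi$ of its base, and the
restriction of $f$ to the horizontal boundary lifts $\varphi$. If the bundle is
twisted, a power of the component on $F_0$ is an atom of type (I). Otherwise
$f$ is also pseudo-Anosov on the second lid, which is therefore another
component of $P$. The two components then form an atom of type (III), after
taking a power.

Removing these atoms leaves a multitwist in $H$. McCullough's theorem
\cite{McCullough} says that each curve of such a multitwist bounds a disk or
cobounds an incompressible annulus with another of its curves. We can therefore
remove the curves one at a time, using atoms of types (I) and (II).
\end{proof}

\begin{lemma}\label{lem:replace}
Let $\psi$ be a compressible component of an element of $H$, with support $Y$.
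After replacing $\psi$ by a power, there is a mapping class $\kappa$ supported
in $Y$, without compressible components, such that $\psi^n\kappa^{-n}\in H$
for all $n$.
\end{lemma}

\begin{proof}
Compressing $Y$ maximally in $V$ gives a compression body with exterior
boundary $Y$ and incompressible interior boundary $Y'$. Since $\psi$ permutes
the meridians in $Y$, it extends over this compression body. The surface $Y'$
has no closed component, so a power of the induced map of $Y'$ can be taken to
be the identity on a collar of $\bdry Y'$ containing the scars of all the
compressions. It thus defines a map $\kappa$ of $Y$, whose pseudo-Anosov
components are supported in $Y'$. Now $\psi^n\kappa^{-n}$ extends over the
compression body by the identity on $Y'$, and so extends over $V$.
\end{proof}

If $f\in H$ is the product of its components and $\psi$ is one of them, then
$f_\kappa=\kappa\psi^{-1}f$ lies in $H$, and
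\begin{equation}\label{eq:replace}
 v(f)-v(f_\kappa)=\psi-v(\kappa),\qquad
 f^nf_\kappa^{-n}=\psi^n\kappa^{-n}.
\end{equation}
Let $\cZ\subset\cA$ be the span of the vectors $v(f)$, $f\in H$, and let
$\cZ_0$ be the span of the vectors of atoms. Fix one $\kappa$ for each $\psi$
up to scalars. By the two lemmas, $\cZ$ is spanned by $\cZ_0$ and the vectors
$\psi-v(\kappa)$. In particular, a vector in $\cZ$ without compressible terms
lies in $\cZ_0$.

\begin{proposition}\label{prop:linear}
For every homogeneous quasimorphism $q$ on $H$, there is a linear map
$u\colon\cZ_H\to\R$ such that $q(f)=u(v(f))$ for all $f\in H$.
\end{proposition}

\begin{proof}
Join two members $\psi,\psi'$ of a family by a chain of partners. For
sufficiently divisible $n$, the element $\psi^n\psi'^{-n}$ telescopes into a
product of powers of the atoms in the chain. Hence the sum of the values of $q$
along the chain equals $\lim q(\psi^n\psi'^{-n})/n$, and does not depend on the
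chain. We can thus define $u$ on the family so that $u(\psi)-u(\psi')$ is this
limit. If the members have powers in $H$, we take $u=q$, as we do for meridian
twists. Otherwise no two members are proportional, and we extend $u$ linearly
to the multiples of the family. Then $q=u\circ v$ on atoms, and hence, by
Lemma~\ref{lem:atoms}, on all elements without compressible components.

For compressible $\psi$, set
$u(\psi)=u(v(\kappa))+\lim q(\psi^n\kappa^{-n})/n$. By \eqref{eq:replace}, the
limit equals $q(f)-q(f_\kappa)$ for every $f$ having $\psi$ as a component.
Induction on the number of compressible components gives $q=u\circ v$ on $H$.
Since $q$ is conjugation invariant, $u$ descends from $\cZ$ to $\cZ_H$.
\end{proof}

\section{The secondary invariant}\label{sec:omega}

A subsurface of the boundary of a handlebody is \emph{disk-busting} if it meets
every meridian. We write $\pi_F$ for subsurface projection to the curve graph
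$\cC(F)$ \cite{MM2}, and use the following facts.
\begin{enumerate}
\item[(A)] Given disjoint incompressible annuli in a handlebody, none of them
boundary parallel, some essential disk misses them all. This follows by
boundary compression along an outermost arc.
\item[(B)] The projection of the set of meridians to a disk-busting annulus has
diameter at most $5$ \cite[Theorem~10.1]{MS}.
\item[(C)] If the lids of a product are disk-busting, then the projections of
any meridian to the two lids are uniformly close in $\cC(F)$
\cite[Lemma~12.20]{MS}.
\item[(D)] If $f$ is the product of its components, then the projections of an
$f$--orbit of markings to subsurfaces other than the supports have uniformly
bounded diameter. This is a standard consequence of Behrstock's inequality
\cite{Behrstock} and the bounded geodesic image theorem \cite{MM2}.
\end{enumerate}

Let $\psi$ be an incompressible component. Choose a maximal system $\bD$ of
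disjoint disks which miss its support and have connected complement. Cutting
along $\bD$ gives a handlebody $V_0$, whose boundary $S_0$ contains $2r$ disks,
the \emph{feet}. We call $r=|\bD|$ the \emph{corank} of $\psi$. Forgetting the
feet gives a component $\bar\psi$ on $S_0$. Its support is disk-busting, by
maximality. Let $C$ be the compression body between $S$ and $S_0$. Surgery
along $\bD$ shows that every meridian missing the support of $\psi$ bounds a
disk in $C$. Hence $C$, $r$ and $\bar\psi$ depend only on $\psi$. If $r=1$, the
disk in $\bD$ is the only nonseparating disk in $C$.

\begin{lemma}\label{lem:core}
Partners have the same $C$. Partner twists have the same image in $S_0$, and
the lids of an atom of type \textup{(III)} become disk-busting in $V_0$.
Moreover:
\begin{enumerate}
\item Two disk-busting products in $V_0$ with a common lid have the same lids
and the same identification of their curve graphs. No component supported on
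one such lid has a power in $\M(V_0)$.
\item If two homeomorphic disk-busting products have no common lid, then the
boundary of the lids of each cuts both lids of the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\bD$ maximal among the systems missing the annulus or product that
defines the partners. The annulus is then boundary parallel in $V_0$, by (A).
For a product, a disk missing one lid meets the vertical annuli in inessential
arcs, and surgery would give an essential disk missing the product. Thus both
lids are disk-busting. In both cases $\bD$ is maximal for each partner.

For (1), let the products have lids $F_0,F_1$ and $F_0,F_1'$. The orbit of a
meridian under $\varphi_0\varphi_1$ has unbounded projection to $F_0$, hence to
$F_1'$ by (C). So $F_1'=F_1$ by (D). The projections of meridians are coarsely
dense in $\cC(F_0)$, so by (C) the two identifications agree up to bounded
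error. They agree exactly, since a homeomorphism with bounded displacement on
the curve graph acts trivially on it. The last assertion of (1) also follows
from (C) and (D).

For (2), a lid $F_0$ of one product cannot be properly nested in a lid of the
other product $W$, since the lids are homeomorphic. Suppose $F_0$ is disjoint
from $W$. Apply (A) to the frontier of the component of $V_0\setminus W$
containing $F_0$. This gives an essential disk missing $F_0$ or missing $W$, a
contradiction.
\end{proof}

Let $\cK$ be a family with more than one member. By Lemma~\ref{lem:core} and
McCullough's theorem, none of its members has a power in $H$. They all have the
same $C$, and their images in $S_0$ consist of one twist $\lambda t_b$ or one
pair $\{\lambda\varphi_0,-\lambda\varphi_1\}$. We call this the \emph{core} of
$\cK$.

Conversely, every lift of the core to the complement of the feet belongs to
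$\cK$. Indeed, moving a foot across $b$ replaces a twist by a partner. Any path
is a concatenation of arcs which miss one of the two lids, and moving a foot
along such an arc leaves one of two partners unchanged. In particular, $\cK$
has a member $\psi_0$ supported away from a disk $\Delta\subset S_0$ which
contains all the feet.

Let $K\leq H$ consist of the maps which extend over $C$ by the identity on
$S_0$. Let $K_0\leq K$ consist of those supported in $\Delta$ and the handles,
and let $P_\gamma\in K$ push the first foot around a loop $\gamma$ in $S_0$.
These generate $K$. To see this, recall that any two minimal complete disk
systems of $C$ are related by disk slides \cite[Appendix~B]{Bonahon}. The
stabilizer of $\bD$ in $K$ consists of framed braids of the feet, so it lies in
the group generated by $K_0$ and the pushes. Such a braid moves the arc of any
slide into $\Delta$, where the slide is realized by $K_0$.

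It follows that $K$ preserves $\cK$. On the stabilizer $H_\cK$ of $\cK$, the
class $[h\psi-\psi]\in\cZ_H$ is independent of $\psi\in\cK$, and is a
homomorphism in $h$. For $r=1$, we obtain a linear map
\[
 z_\cK\colon H_1(S_0;\Q)\longrightarrow\cZ_H,\qquad
 z_\cK(\gamma)=[P_\gamma\psi_0-\psi_0].
\]

\begin{lemma}\label{lem:kernel}
Let $w\in\cZ_0$ be a balanced vector in the span of the $H$--translates of
$\cK$. Its class in $\cZ_H$ is zero if $r\neq1$, and lies in the image of
$z_\cK$ if $r=1$.
\end{lemma}

\begin{proof}
Let $u$ be a linear function on $\cZ_H$, vanishing on the image of $z_\cK$ if
$r=1$. We must show that $u(w)=0$. Consider the homomorphism
$\chi(h)=u(h\psi_0-\psi_0)$ on $H_\cK$. It vanishes on $K_0$, which fixes
$\psi_0$.

Suppose $r\geq2$. The first foot can also be pushed along loops which run over
the other handles, and $\chi$ of such a push depends only on the homology class
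of the loop. Let $\beta$ be a loop running once over the second handle. Pushing
a foot of that handle around $\gamma$ is an element of $K$ which takes $\beta$
to $\beta\pm\gamma$, up to multiples of the meridian of that handle. The push
along this meridian lies in $K_0$. As $\chi$ is conjugation invariant, we get
$\chi(P_\gamma)=0$. Hence $\chi$ vanishes on $K$ for every $r$.

An element $h\in H_\cK$ induces a map of $V_0$ preserving the core. A power of
this map preserves each support and each complementary region, so it can be
taken to fix $\Delta$ and to commute with the core. Thus a power of $h$ differs
by an element of $K$ from a map fixing $\psi_0$, and $\chi(h)=0$.

The function $\tilde u(\psi)=u(\psi-\psi_0)+e$ on $\cK$ is therefore
$H_\cK$--invariant for every constant $e$. If $h\cK=\lambda\cK$, then
$\lambda=\pm1$, since conjugation preserves dilatations and twisting exponents.
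If $\lambda=-1$ occurs, then $\tilde u(\psi)+\tilde u(-h\psi)$ is independent
of $\psi$, and we choose $e$ to make it zero. Now $\tilde u$ extends to an
$H$--invariant linear function on the span of the translates of $\cK$. It
agrees with $u$ on the atoms in this span, so $u(w)=\tilde u(w)=0$.
\end{proof}

Let $H_*$ be the mapping class group of a handlebody $V_0$ of genus $g-1$ with
a marked point $*\in S_0$. A \emph{marked atom} is a nontrivial element of
$H_*$ which is either a power of the push of $*$ along a disk-busting simple
closed curve, or $\varphi_0\varphi_1$ for a disk-busting product whose lids
miss $*$. Let $\cB$ be the rational vector space generated by the marked atoms,
subject to $a^n=na$ and conjugation in $H_*$. For $g=2$ there are no marked
atoms, and $\cB=0$.

An atom of type (II) or (III) whose components have corank one will be called
\emph{special}. Given a special atom $a$, shrink one foot to a marked point and
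forget the other. The two choices give elements $a^+,a^-\in H_*$, defined up to
conjugacy, each of which is trivial or a marked atom. Set
\[
 \omega(a)=[a^+]+[a^-]\in\cB.
\]
The following is proved in Section~\ref{sec:proof}, using only
Lemma~\ref{lem:core} from this section.

\begin{proposition}\label{prop:detect}
If $a_j$ are special atoms, $n_j\in\Q$, and $\sum n_j\omega(a_j)\neq0$, then
there is a homogeneous quasimorphism $q$ on $H$ with $\sum n_jq(a_j)\neq0$.
\end{proposition}

Together with Proposition~\ref{prop:linear}, this shows that $\omega$ is a
well-defined linear map on the subspace of $\cZ_H$ spanned by the special atoms.

Now let $f$ be balanced. The compressible part of $v(f)$ can be written as
$\sum(\psi_i-h_i\psi_i)$, where the $\psi_i$ are multiples of components of $f$
and $h_i\in H$. Replace each $\psi_i$ in this sum by the corresponding multiple
of $v(\kappa_i)$, with $\kappa_i$ as in Lemma~\ref{lem:replace}. The result is
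a balanced vector of $\cZ_0$ with the same class in $\cZ_H$ as $v(f)$. Write it
as $\sum n_jv(a_j)$ with atoms $a_j$, and define
\begin{equation}\label{eq:omega}
 \omega(f)=\sum_{a_j\text{ special}}n_j\,\omega(a_j).
\end{equation}
The part of $\sum n_jv(a_j)$ belonging to each orbit of families, up to
scalars, is balanced. The atoms of type (I) span a direct summand of $\cA$
contained in $\cZ$, so their part vanishes in $\cZ_H$. By
Lemma~\ref{lem:kernel}, so do the parts of corank different from one. Thus
$v(f)$ has the same class as the special part of the sum, and \eqref{eq:omega}
is independent of all choices.

\begin{lemma}\label{lem:injective}
Let $f$ be balanced. If $g\leq3$, or if $\omega(f)=0$, then $v(f)$ vanishes in
$\cZ_H$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:kernel}, the class of $v(f)$ is a sum of classes
$z_\cK(\gamma)$ with inequivalent cores. Inequivalent cores contribute to
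independent subspaces of $\cB$, so we may treat one family at a time. Let
$\Gamma$ consist of the $h\in\M(V_0)$ which take the core to
$\epsilon(h)=\pm1$ times itself. Lifting $h$ to $H$ so that it fixes $\Delta$
gives
\begin{equation}\label{eq:equivariance}
 z_\cK(h\gamma)=\epsilon(h)\,z_\cK(\gamma).
\end{equation}
For $g\leq3$, the hyperelliptic involution of $S_0$ extends over $V_0$, is
central in $\M(S_0)$, and acts by $-1$ on homology. Hence $z_\cK=0$.

Assume $g\geq4$. Let $N\subset H_1(S_0;\Q)$ be spanned by the loops which miss
$b$, or which miss one of the two lids. Pushing along such a loop fixes a
member of $\cK$, so $z_\cK(N)=0$. Let $E$ be the span of the marked atoms over
the core, modulo powers and conjugation by point pushes. Expanding
$P_\gamma\psi_0-\psi_0$ into atoms and applying $a\mapsto a^++a^-$ gives a
linear map $H_1(S_0;\Q)/N\to E$.

This map is injective. For a twist, $E$ is spanned by the push along $b$, and
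the map is a nonzero multiple of the intersection number with $b$. For a
product, $E$ has one basis element for each component $R$ of
$S_0\setminus(F_0\cup F_1)$. The coefficient of $R$ is, up to a fixed nonzero
factor, the algebraic number of times that $\gamma$ passes through $R$ from
$F_0$ to $F_1$. This is the Mayer--Vietoris boundary map for the cover by the
complements of the two lids, and its kernel is $N$.

The map is $\Gamma$--equivariant after twisting by $\epsilon$, and $\Gamma$
acts on $E$ through a finite group. It therefore remains injective on
coinvariants. Since $E_\Gamma$ is the subspace of $\cB$ belonging to this core,
$\omega(z_\cK(\gamma))=0$ and \eqref{eq:equivariance} imply $z_\cK(\gamma)=0$.
\end{proof}

\section{Quasimorphisms from projections}\label{sec:projections}

A \emph{quasi-cocycle} on a metric space is an antisymmetric real function
$\delta$ of two points such that, for some constant $\Lambda$,
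\[
 |\delta(x,y)|\leq\Lambda(d(x,y)+1),\qquad
 |\delta(x,y)+\delta(y,z)+\delta(z,x)|\leq\Lambda.
\]
If a group acts by isometries preserving $\delta$, then the \emph{drift}
$f\mapsto\lim\delta(x,f^nx)/n$ is a homogeneous quasimorphism.

Let $G$ act on a connected graph $X$. A \emph{projection system} consists of a
$G$--set $\bY$ and, equivariantly, a metric space $\cC_Y$ for each $Y\in\bY$,
together with a map $\pi_Y$ from the vertices of $X$ to nonempty subsets of
$\cC_Y$, with unbounded image. We write $d_Y$ for the diameter of the union of
two projections. We require a constant $\theta>0$ with the following
properties. First, $d_Y(x,y)\leq\theta$ if $x,y$ are equal or adjacent. Second,
$\bY$ is divided into finitely many \emph{colors}, permuted by $G$, and for
distinct $Y,Y'$ of the same color there are nonempty sets
$\pi_Y(Y')\subset\cC_Y$, given equivariantly, with
\begin{equation}\label{eq:behrstock}
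 \min\{d_Y(x,Y'),\,d_{Y'}(x,Y)\}\leq\theta\qquad\text{for all }x.
\end{equation}

An element $f\in G$ is \emph{tame} if it fixes each member of a finite set of
\emph{active} $Y$, and $d_Y(x,f^nx)$ is bounded independently of $n$ and of the
inactive $Y$. Suppose there is one color, and $f$ fixes $Y_0$ and has positive
translation length on $\cC_{Y_0}$. Then $f$ is tame, with only $Y_0$ active.
Indeed, for $Y\neq Y_0$, inequality \eqref{eq:behrstock} gives
$d_Y(f^nx,Y_0)\leq\theta$ for all $n$ outside an interval of uniformly bounded
length.

\begin{lemma}\label{lem:sum}
Suppose we are given a projection system, an equivariant collection of
quasi-cocycles $\delta_Y$ on the spaces $\cC_Y$ with a common constant, and
finitely many tame elements. Then there is a $G$--invariant quasi-cocycle on
$X$ whose drift on each of these elements is the sum of the drifts of
$\delta_Y$ over its active $Y$.
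\end{lemma}

\begin{proof}
We work with one color at a time and add the results. Adjoin the vertices of
$X$ to $\bY$ as one-point spaces. The projection axioms of
\cite[Section~4]{BBFS} ask that projections be uniformly bounded, that
\eqref{eq:behrstock} hold with any third object in place of $x$, and that any
two objects have large distance in only finitely many $\cC_Y$. We check them,
with a larger constant.

Choosing $x$ with $d_{Y'}(x,Y)>\theta$ shows that $\pi_Y(Y')$ has diameter at
most $\theta$. If $Z$ is a third object, choose $x$ with $\pi_Z(x)$ far from
$\pi_Z(Y)$ and $\pi_Z(Y')$. Then $d_Y(x,Z),d_{Y'}(x,Z)\leq\theta$, so
\eqref{eq:behrstock} holds for $Z$ with constant $2\theta$.

For finiteness, fix a path between vertices $x$ and $y$. If
$d_Y(x,y)>10\theta$, the path has a vertex $w$ with
$d_Y(x,w),d_Y(w,y)>3\theta$. The same $w$ cannot serve for $Y\neq Y'$. For if,
say, $d_Y(w,Y')\leq\theta$, then \eqref{eq:behrstock} applied to $x$ and $y$
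gives $d_{Y'}(x,y)\leq2\theta$. This proves finiteness for vertices. For an
object $Z$, take two vertices far apart in $\cC_Z$. In every other $\cC_Y$, one
of them projects close to $Z$, so finiteness holds in general.

By \cite[Theorem~4.1 and Lemma~4.13]{BBFS}, the projections can be changed
equivariantly by a bounded amount so that, for a new constant $\theta$,
\begin{equation}\label{eq:exact}
 d_Y(Z,Z')>\theta\quad\Longrightarrow\quad\pi_{Z'}(Z)=\pi_{Z'}(Y).
\end{equation}
Extend $\delta_Y$ to pairs of bounded sets by taking the midpoint of its
infimum and supremum. For a large threshold $T>2\theta$, put
\[
 \Phi(x,y)=\sum_{d_Y(x,y)>T}\delta_Y(\pi_Y(x),\pi_Y(y)).
\]
Each $Y$ contributes a bounded amount to $\Phi(x,y)+\Phi(y,z)+\Phi(z,x)$, and
contributes zero if two of $\pi_Y(x),\pi_Y(y),\pi_Y(z)$ are equal. We claim
that at most two terms $Y$ of $\Phi(x,y)$ have three distinct projections.

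By \eqref{eq:exact} and the triangle inequality, any two terms can be named
$Y,Y'$ so that $\pi_{Y'}(Y)=\pi_{Y'}(x)$ and $\pi_Y(Y')=\pi_Y(y)$. Write
$Y\to Y'$ in this case. Any three terms can be arranged as
$Y_1\to Y_2\to Y_3$. If $d_{Y_2}(x,z)>\theta$, then $d_{Y_2}(Y_1,z)>\theta$,
so $\pi_{Y_1}(z)=\pi_{Y_1}(Y_2)=\pi_{Y_1}(y)$. Otherwise
$d_{Y_2}(z,y)>\theta$, and likewise $\pi_{Y_3}(z)=\pi_{Y_3}(x)$. This proves
the claim.

Hence $\Phi$ has bounded defect. It vanishes on adjacent vertices, so it is a
quasi-cocycle. For $T$ large, only the active $Y$ occur in $\Phi(x,f^nx)$ for
the given elements $f$, which gives the formula for the drift.
\end{proof}

The next lemma is a version of the counting quasimorphisms of \cite{BF,CF}.

\begin{lemma}\label{lem:axes}
Let $\Gamma$ be a group of mapping classes of a surface $F$, possibly reversing
orientation. Let $\lambda$ be a conjugation-invariant real function on its
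pseudo-Anosov elements, with $\lambda(\varphi^n)=n\lambda(\varphi)$. For any
finite set of such elements, there is a $\Gamma$--invariant quasi-cocycle on
$\cC(F)$ whose drift agrees with $\lambda$ on this set.
\end{lemma}

\begin{proof}
The graph $\cC(F)$ is hyperbolic \cite{MM1}, and the mapping class group acts
acylindrically on it \cite{Bowditch}. Consider the $\Gamma$--translates of the
quasi-axes of the given elements, identifying those with the same endpoints.
Distinct axes have uniformly bounded nearest point projections to each other,
so they form a projection system with one color. On the axis of $\varphi$, take
signed length, scaled to have drift $\lambda(\varphi)$. This is equivariant,
because elements with the same axis have common powers, and
$\lambda(\varphi)=0$ if $\Gamma$ reverses the axis. Apply Lemma~\ref{lem:sum}.
\end{proof}

\begin{proposition}\label{prop:unbalanced}
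If $f\in H$ is not balanced, then $\scl(f)>0$.
\end{proposition}

\begin{proof}
We may assume that $f$ is the product of its components. Choose an
$H$--invariant linear function $\lambda$ on $\cA$ with $\lambda(v(f))\neq0$.
Let $X$ be the marking graph of $S$ \cite{MM2}, and let $\bY$ consist of the
$H$--translates of the supports, with their curve graphs. There is a finite
index normal subgroup of $\M(S)$ such that distinct subsurfaces in the same
orbit overlap \cite[Section~5]{BBF}. We use its orbits as colors, so
\eqref{eq:behrstock} is Behrstock's inequality \cite{Behrstock}.

On the annulus about $c$, let $\delta_Y$ be $\lambda(t_c)$ times signed
twisting. For the other supports, apply Lemma~\ref{lem:axes} to the stabilizer
in $H$ of one subsurface in each orbit, and translate. By (D), $f$ is tame and
its supports are the active objects. Lemma~\ref{lem:sum} gives a homogeneous
quasimorphism with value $\lambda(v(f))$ on $f$.
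\end{proof}

\section{The marked handlebody}\label{sec:marked}

Assume $g\geq3$, so that $V_0$ has genus at least two. Let $\cD_*$ be the graph
whose vertices are the curves in $S_0\setminus\{*\}$ which are meridians of
$V_0$, with edges given by disjointness. If $x$ and $y$ cross, surgery on $x$
along an outermost arc in a disk bounded by $y$ gives two curves. They are
disjoint from $x$ and cross $y$ fewer times, and at least one of them is a
meridian. Hence
\begin{equation}\label{eq:surgery}
 d(x,y)\leq i(x,y)+1.
\end{equation}
In particular, $\cD_*$ is connected. The same holds with two marked points.

We construct two projection systems for the action of $H_*$ on $\cD_*$.

\begin{lemma}\label{lem:pushes}
Fix finitely many $\M(V_0)$--orbits of disk-busting curves. Their lifts $L$ to
the universal cover of $S_0$ form a projection system with one color. Each
oriented $L$ carries a natural quasi-cocycle, which changes sign with the
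orientation and has drift one on the corresponding push.
\end{lemma}

\begin{proof}
Through its action on $\pi_1(S_0,*)$, the group $H_*$ acts on the circle at
infinity $S^1$ of the universal cover. Let $\tau$ generate the stabilizer of
$L$ in $\pi_1(S_0,*)$. The push along $L$, in the appropriate direction, acts
as $\tau$. Put $\cC_L=S^1\setminus\bdry L$.

A \emph{coordinate} is a function $s\colon\cC_L\to\R$ which is monotone on both
arcs, satisfies $s(\tau\xi)=s(\xi)+1$, and takes values at most $B$ apart at the
two endpoints of every lift of a meridian crossing $L$. By (B), coordinates
exist for a suitable absolute constant $B$. Any two differ by a constant, up to
uniformly bounded error. Define the distance of $\xi,\eta$ to be the supremum
of $|s(\eta)-s(\xi)|$ over all coordinates, and let $\delta_L(\xi,\eta)$ be the
midpoint of the supremum and infimum of $s(\eta)-s(\xi)$.

For any meridian, the lifts which cross $L$ divide the plane into
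\emph{slabs}, and each slab has uniformly bounded diameter in $\cC_L$. For
$x\in\cD_*$, let $\pi_L(x)$ be the limit set of $\pi_1(S_0\setminus x,*)$. It
lies in one slab, and the limit sets of adjacent vertices intersect. This gives
the first axiom.

For $L'\neq L$, put $\pi_L(L')=\bdry L'$. We claim that this set is uniformly
bounded. The curve covered by $L'$ crosses some meridian $m$ at most $k$ times,
where $k$ depends only on the chosen orbits. Thus a generator $\tau'$ of the
stabilizer of $L'$ has translation length $|\tau'|\leq k$ on the tree dual to
the lifts of $m$. If $\bdry L'$ had sufficiently large diameter in $\cC_L$, the
axes of $\tau$ and $\tau'$ in this tree would share a segment of length
$|\tau|+|\tau'|+2$. Their commutator would fix two edges and be trivial,
forcing $L=L'$.

Finally, suppose $d_L(x,L')$ is large. Then some lift $\tilde m$ of a meridian
crosses $L$ and separates $\pi_L(x)$ from $L'$. The side of $\tilde m$
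containing $\pi_L(x)$ also contains an endpoint of $L$. As $\tilde m$ misses
$L'$, this side lies in one slab of $L'$. So $d_{L'}(x,L)$ is bounded, which is
\eqref{eq:behrstock}.
\end{proof}

\begin{lemma}\label{lem:products}
Fix a $\M(V_0)$--orbit of disk-busting products over $F$. Their pairs of lids
$Y=\{F_0,F_1\}$, taken in $S_0\setminus\{*\}$ up to isotopy relative to $*$,
form a projection system with one color and $\cC_Y=\cC(F)$. For every $x$, the
set $\pi_Y(x)$ is uniformly close to $\pi_{F_0}(x)$ or to $\pi_{F_1}(x)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:core}, the curve graphs of the two lids are canonically
identified. Realize all curves as geodesics in $S_0\setminus\{*\}$, and put
$y=\bdry F_0\cup\bdry F_1$. Any bigon in $S_0$ between two multicurves then
contains $*$. A multicurve $z$ is \emph{on side $i$} of $Y$ if $*$ lies in a
bigon between $z$ and $\bdry F_i$ whose interior misses $y\cup z$. If there is
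no such bigon, $z$ is \emph{neutral}. In that case $z$ and $y$ are also in
minimal position in $S_0$. We use two observations.
\begin{enumerate}
\item[(N)] Suppose $z$ is neutral. If $z$ is a meridian, or is isotopic in
$S_0$ to the boundary of a pair of lids in the orbit other than $Y$, then
$\pi_{F_0}(z)$ and $\pi_{F_1}(z)$ are uniformly close.
\item[(L)] If $z$ is on side $0$ and $z'$ is on side $1$, with bigons $B$ and
$B'$, then $*$ lies in a bigon between $z$ and $z'$ contained in $B\cap B'$.
\end{enumerate}
For meridians, (N) is (C). In the other case, $z$ cuts both lids in $S_0$ by
Lemma~\ref{lem:core}, and has bounded intersection number in $S_0$ with some
meridian. For (L), note that $B'$ contains $*$ but misses $\bdry F_0$. So its
side on $z'$ enters $B$, in arcs with both ends on $z$. Each such arc cuts off
a bigon containing $*$, and we take the innermost one.

Define $\pi_Y(z)=\pi_{F_i}(z)$ if $z$ is on side $i$, and take the union of the
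two projections if $z$ is neutral. By (L), disjoint curves are never on
opposite sides. With (N), this gives the first axiom. For $Y'\neq Y$, with lids
$F_j'$ and boundary $y'$, put $\pi_Y(Y')=\pi_Y(y')$. Fix $x\in\cD_*$, and call
the lid $F_i$ \emph{admissible} if $x$ is neutral or on side $i$ of $Y$. Lids
are homeomorphic, so two distinct lids either overlap or have disjoint
interiors. We prove \eqref{eq:behrstock} in two cases.

\smallskip
\noindent\emph{Case 1: $y'$ is neutral for $Y$.}
Then $y$ is neutral for $Y'$. The pairs are not isotopic in $S_0$, since
otherwise $y$ and $y'$ would not cross and $Y$ would equal $Y'$. So (N) applies
to $y$ and $y'$, and each lid of one pair overlaps a lid of the other. If an
admissible lid of $Y$ overlaps an admissible lid of $Y'$, Behrstock's
inequality gives \eqref{eq:behrstock}.

Otherwise $x$ is on side $i$ of $Y$ and on side $j$ of $Y'$, where $F_i$ and
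$F_j'$ have disjoint interiors. The two bigons are then nested, say with the
bigon for $Y$ inside. The side on $x$ of the outer bigon misses $y'$ in its
interior, and contains a component of $x\cap F_i$. Hence $d_Y(x,Y')$ is
bounded.

\smallskip
\noindent\emph{Case 2: $*$ lies in a bigon between $y$ and $y'$.}
Label the lids so that the sides of this bigon lie on $\bdry F_1$ and on a
component $c'$ of $\bdry F_1'$. Then $F_1$ and $F_1'$ overlap, and Behrstock's
inequality applies if both are admissible. By symmetry, we may assume that $x$
is on side $0$ of $Y$. Let $\sigma\subset x$ be the side of the corresponding
bigon. By (L), a subarc of $\sigma$ forms a bigon around $*$ with $c'$, so $x$
is on side $1$ of $Y'$.

The interior of $\sigma$ misses $y$. If $\sigma$ contains a component of
$x\cap F_1'$, then $d_{Y'}(x,Y)$ is bounded. Suppose it does not. Since
$\sigma$ crosses $c'$ and ends on $\bdry F_0$, the lids $F_0$ and $F_1'$
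overlap. By Behrstock's inequality for this pair, it suffices to show that
$\pi_{F_0}(y')$ and $\pi_{F_1}(y')$ are close.

Push $c'$ across $*$ through the bigon, obtaining a curve $c''$. Let $A$ be the
annulus between $c'$ and $c''$, which contains $*$, and put $F^+=F_1'\cup A$.
Let $z$ be obtained from $y'$ by replacing $c'$ with $c''$. As $z$ does not
cross $y'$, it is not on side $0$ of $Y$. Suppose it is on side $1$. By (L), a
subarc of $\sigma$ forms a bigon around $*$ with $z$. This subarc is properly
embedded in $F^+$, and by our assumption on $\sigma$ it does not enter $F_1'$.
So it lies in $A$, with both ends on $c''$. By minimal position, the bigon
between $x$ and $c'$ also lies in $A$. The two resulting arcs of $x$ would
cross, which is absurd. Thus $z$ is neutral.

If $Y$ and $Y'$ were isotopic in $S_0$, then $z$ would not cross $y$, and the
lid of $Y$ not isotopic to $F_1'$ in $S_0$ would miss the interior of $F^+$.
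But both lids of $Y$ overlap $F_1'$. Hence (N) applies to $z$. As $z$ does not
cross $y'$, the projections $\pi_{F_0}(y')$ and $\pi_{F_1}(y')$ are close.
\end{proof}

Each marked atom has positive translation length on one of the spaces $\cC_L$
or $\cC_Y$, and hence on $\cD_*$. The drift of any $H_*$--invariant
quasi-cocycle on $\cD_*$ defines a linear function on $\cB$.

\begin{proposition}\label{prop:marked}
For every nonzero $\beta\in\cB$, there is an $H_*$--invariant quasi-cocycle on
$\cD_*$ whose drift is nonzero on $\beta$.
\end{proposition}

\begin{proof}
The space $\cB$ is the direct sum of the span of the pushes and one summand for
each orbit of disk-busting products. Suppose $\beta$ has a nonzero part in the
summand of some orbit. Choose a linear function $\lambda$ on this summand which
is nonzero on that part. Use the system of Lemma~\ref{lem:products}, with
quasi-cocycles given by Lemma~\ref{lem:axes} for $\lambda$ and the marked atoms
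occurring in $\beta$. A marked atom over this orbit is tame, with its own pair
of lids active.

Any other marked atom $a$ has no component supported on a lid in the system, by
Lemma~\ref{lem:core}. By (D), $\pi_Y(a^nx)$ stays uniformly close to
$\pi_{F_0}(x)\cup\pi_{F_1}(x)$. It also moves by uniformly bounded steps, so its
total range is uniformly bounded. Thus $a$ is tame with no active objects, and
Lemma~\ref{lem:sum} gives the required quasi-cocycle.

In the remaining case, $\beta$ is a combination of pushes. Choose a linear
function $\lambda$ on $\cB$ with $\lambda(\beta)\neq0$. Apply
Lemma~\ref{lem:sum} to the system of Lemma~\ref{lem:pushes} for the curves
involved, multiplying $\delta_L$ by the value of $\lambda$ on the push along
$L$. The product does not depend on the orientation of $L$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We continue to assume $g\geq3$ until the proof of
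Proposition~\ref{prop:detect}. Let $X$ be the graph whose vertices are the
systems of $g$ disjoint meridians with connected complement, two systems being
adjacent if they do not cross. It is connected, since any two systems are
related by disk slides. For a nonseparating meridian $D$, cut $V$ along its
disk, and let $\cD_D$ be the graph of meridians of the resulting handlebody,
with the two feet marked.

Let $\tilde S$ be the boundary of the universal cover of $V$. It is a planar
surface, and meridians lift to simple closed curves in it. Let $E\neq D$ be a
nonseparating meridian in minimal position with $D$. A \emph{$D$--wave} of $E$
is a component of $E\setminus D$ whose lifts have both ends on one lift of $D$.
If $E$ misses $D$, we regard $E$ itself as a wave. Waves exist, because the
lifts of $D$ separate $\tilde S$.

A wave determines vertices of $\cD_D$. This is clear if $E$ misses $D$, since
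$E$ is nonseparating and different from $D$. Otherwise, join the ends of the
wave by an arc of $D$ and push the resulting curve off $D$. It bounds a disk,
and we must check that it remains essential when the feet are forgotten. If
not, the wave would cut off a disk containing the other foot. Every arc of $E$
leaving that foot would end on the first foot, so the two feet would carry
different numbers of endpoints, which is impossible.

Let $\pi_D(E)\subset\cD_D$ be the set of all these vertices. For $x\in X$, let
$\pi_D(x)$ be the union of $\pi_D(E)$ over the members $E\neq D$ of $x$. By
\eqref{eq:surgery}, waves which cross at most once give vertices at uniformly
bounded distance.

\begin{lemma}\label{lem:waves}
The nonseparating meridians, with the graphs $\cD_D$ and the maps $\pi_D$, form
a projection system with one color for the action of $H$ on $X$.
\end{lemma}

\begin{proof}
The first axiom follows from the preceding sentence, and the image of $\pi_D$
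is unbounded since marked atoms have positive translation length. Let
$D\neq D'$, and choose a member $E$ of $x$ different from both. Put the three
curves in pairwise minimal position. Let $\alpha$ be a $D$--wave of $E$ and let
$\alpha'$ be a $D$--wave of $D'$. If $\alpha$ contains a $D'$--wave of $E$, then
that wave misses $D$, and $d_{D'}(x,D)$ is bounded. This includes the case
$\alpha=E$.

Otherwise, a lift $\tilde\alpha$ of $\alpha$ meets each lift of $D'$ at most
once. Close up $\tilde\alpha$ by an arc of the lift $\tilde D$ containing its
ends. Suppose a lift $\tilde\alpha'$ of $\alpha'$ crosses $\tilde\alpha$,
necessarily exactly once. Then $\tilde\alpha'$ has its ends on $\tilde D$. For
if not, it is closed or can be closed up along a different lift of $D$, giving
two closed curves in a planar surface which cross exactly once. Only one lift
of $\alpha'$ has its ends on $\tilde D$. Hence $\alpha$ and $\alpha'$ cross at
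most once, and $d_D(x,D')$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:detect}]
The statement is vacuous for $g=2$. For $g\geq3$, let $\Phi$ be given by
Proposition~\ref{prop:marked} for $\beta=\sum n_j\omega(a_j)$. Forgetting
either foot gives two Lipschitz maps $\cD_D\to\cD_*$, defined up to the action
of $H_*$. Let $\delta_D$ be the sum of the two pullbacks of $\Phi$. These
quasi-cocycles are well defined and equivariant.

A special atom $a$ fixes the nonseparating meridian $D$ which misses its
supports. At least one of $a^\pm$ is a marked atom, so $a$ has positive
translation length on $\cD_D$. Thus $a$ is tame for the system of
Lemma~\ref{lem:waves}, with only $D$ active. The drift of $\delta_D$ on $a$ is
the drift of $\Phi$ on $\omega(a)$. Lemma~\ref{lem:sum} now gives a homogeneous
quasimorphism $q$ on $H$ for which $\sum n_jq(a_j)$ is the drift of $\Phi$ on
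$\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (3) says that $v(f)$ vanishes in $\cZ_H$. So (2) implies (3) by
Lemma~\ref{lem:injective}, and (3) implies (1) by
Proposition~\ref{prop:linear} and Bavard duality.

Suppose $\scl(f)=0$. Then $f$ is balanced by
Proposition~\ref{prop:unbalanced}. The class of $v(f)$ in $\cZ_H$ is that of
$\sum n_jv(a_j)$, summed over the special atoms in \eqref{eq:omega}. By
Proposition~\ref{prop:linear}, every homogeneous quasimorphism $q$ satisfies
$\sum n_jq(a_j)=q(f)=0$. Proposition~\ref{prop:detect} gives $\omega(f)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:low}]
By Lemma~\ref{lem:injective}, every balanced element satisfies condition (3) of
Theorem~\ref{thm:main} when $g\leq3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:example}]
Let $V_0$ have genus $g-1\geq3$. Masur showed that $\M(V_0)$ acts properly
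discontinuously on a nonempty open set of projective measured foliations, all
of which meet every meridian \cite{Masur}. In genus at least three, the fixed
set of a nontrivial periodic mapping class is nowhere dense. Since
nonseparating curves are dense, there is a nonseparating disk-busting curve
$b_0\subset S_0$ with trivial stabilizer in $\M(V_0)$.

Let $a$ and $b$ be the boundary curves of an annulus about $b_0$. Form $V$ by
attaching a 1--handle with one foot inside this annulus and the other outside.
Then $f=t_at_b^{-1}$ is a special atom. Pushing the first foot around a loop
which crosses $b_0$ once gives an element $h\in H$ with $h(a)=b$, so $f$ is
balanced. The invariant $\omega(f)$ is the class of the push along $b_0$. It is
nonzero, because no element of $\M(V_0)$ reverses $b_0$. Hence $\scl(f)>0$ by
Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:unbalanced} applies to every subgroup of
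$\M(S)$. Corollary~\ref{cor:example} shows that its converse can fail for a
finitely presented subgroup. Our thresholds depend on the element, so we do not
obtain a uniform lower bound for the positive values of $\scl$ on $H$, as is
proved in \cite{BBFscl} for finite index subgroups.
\end{remark}

\end{document}
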